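\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\uz}{\underline{z}}
\newcommand{\uu}{\underline{u}}
\newcommand{\uv}{\underline{v}}
\newcommand{\uo}{\underline{\omega}}
\newcommand{\ue}{\underline{\eta}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\SM}{\mathcal{SM}}
\DeclareMathOperator{\re}{Re}
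\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}

\title{\bf The Radon transform between monogenic and generalized slice monogenic functions on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colombo, L\'avi\v cka, Sabadini and Sou\v cek \cite{clss} proved that the dual Radon transform maps entire generalized slice monogenic functions onto entire monogenic functions, with complemented kernel. They also found the Radon image of the monogenic functions with a single singular point. We determine all domains and all compact singular sets in $\mR^{n+1}$, $n\ge2$, for which these results remain true. The dual Radon transform is onto exactly on horizontal slabs, and it has a continuous linear right inverse only on the whole space. On every solid of revolution we find its range and decide whether its kernel is complemented. The Radon transform is onto exactly when the singular set is convex and lies in a horizontal hyperplane. For balls and spheroids we obtain the sharp loss of domain for both transforms.
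\end{abstract}

\section{Introduction}

Monogenic functions (see \cite{bds,dss}) and slice monogenic functions (see \cite{css}) are two extensions of holomorphic function theory to the Clifford algebra $\mR_n$. Building on Sommen's plane wave methods and on \cite{bls}, the authors of \cite{clss} connected the two theories by the Radon transform $R$ and its dual $S$. Their Theorem A says that $S$ maps the entire generalized slice monogenic functions onto the entire monogenic functions, and it gives a complement of the kernel. Their Theorem B says that $R$ identifies the monogenic functions on $\mR^{n+1}\setminus\{0\}$ which vanish at infinity with a module of slice monogenic functions defined by a condition on the Laurent series.

The transform $S$ has since been used to factor the axial Cauchy--Kovalevskaya extension \cite{kmnq}, and it has been adapted to partial-slice monogenic functions \cite{xs} and to polyanalytic functions \cite{dp}. Recently, isomorphisms on balls and shells were obtained in \cite{hsx}. They are given by a different map, of Fueter type, and they concern monogenic functions with a partial-slice structure. To our knowledge, the range of $S$ in the module of all monogenic functions has not been determined on any proper subdomain, not even on a ball.

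The aim of this paper is to find out exactly how far the two theorems of \cite{clss} extend. With no assumption on the domain or on the compact singular set, we decide when $S$ and $R$ are onto. Both answers are very restrictive, so we also ask what replaces surjectivity. For every solid of revolution we describe the kernel and the range of $S$. Among bounded solids, the range is characterized by holomorphic extension to a natural complex domain precisely for spheroids. The kernel is complemented precisely when the inner and outer harmonic measures of the profile are comparable. For domains without rotational symmetry we settle surjectivity, but we do not describe the range.

Several ingredients come from elsewhere. For $n=2$, the transform $S$ is a form of the Whittaker--Bergman operator, whose singularities were studied by complex methods in \cite{gil}. For spheroids we combine the ridge polynomial expansion of Petrushev \cite{pet} and Xu \cite{xu} with theorems of Siciak \cite{sic} and Lundin \cite{lun}. Deciding a splitting problem by means of subharmonic functions is an idea from the theory of continuous linear right inverses, see \cite{mtv,momm}. The positive result for flat singular sets is a monogenic counterpart of Helgason's range and support theorems; see \cite{hel}, and \cite{som,tk} for the Radon transform in Clifford analysis and for hyperfunctions.

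The paper is organized as follows. Section 2 contains the statements of Theorems A and B. Section 3 prepares the function spaces, including two results on holomorphic functions. Theorem A is proved in Section 4 and Theorem B in Section 5.

\section{Main results}

Throughout, $n\ge2$ and $\mR_n$ is generated by $e_1,\dots,e_n$ with $e_je_l+e_le_j=-2\delta_{jl}$. In $\mC_n=\mR_n\otimes\mC$ the unit $i$ is central, and $\re$, $\im$ and the bar refer to $i$. Points of $\mR^{n+1}$ are written $x=x_0+\ux$, and we regard the $x_0$-axis as vertical. By $d\uo$ we denote the invariant probability measure on $S^{n-1}$, and by $(\cdot,\cdot)$ the bilinear scalar product on $\mC^n$.

For an open set $\Omega\subset\mR^{n+1}$, let $\cM(\Omega)$ be the right $\mR_n$-module of monogenic functions, that is, of solutions $F:\Omega\to\mR_n$ of $\cD F=0$, where $\cD=\partial_{x_0}+\sum_j e_j\partial_{x_j}$. For $z\in\mC^{n+1}$ and $X\subset\mR^{n+1}$ put
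$$
\pi_{\uo}(z)=z_0+i(\uz,\uo),\qquad
\widehat X=\{(\pi_{\uo}(x),\uo)\ |\ x\in X,\ \uo\in S^{n-1}\}\subset\mC\times S^{n-1}.
$$
We write $\zeta=x_0+ip\in\mC$ and $\zeta_{\uo}=x_0+\uo p$.

\begin{definition}[see \cite{clss}]
A smooth $\mR_n$-valued function $f(\zeta,\uo)$ is called (generalized) slice monogenic if $(\partial_{x_0}+\uo\partial_p)f=0$. It is called even if $f(\bar\zeta,-\uo)=f(\zeta,\uo)$. We denote by $\cS(\Omega)$ the module of even slice monogenic functions on $\widehat\Omega$.
\end{definition}

Both $\cS(\Omega)$ and $\cM(\Omega)$ are Fr\'echet spaces in the $C^\infty$ topology. The dual Radon transform
$$
S[f](x)=\int_{S^{n-1}}f(\pi_{\uo}(x),\uo)\,d\uo
$$
maps $\cS(\Omega)$ continuously into $\cM(\Omega)$, as one sees by differentiating under the integral. By Lemma \ref{l-ext}, $S[f]$ extends holomorphically to the open set
$$
\Omega^\sharp=\{z\in\mC^{n+1}\ |\ (\pi_{\uo}(z),\uo)\in\widehat\Omega\ \text{ for all }\uo\in S^{n-1}\}\supset\Omega .
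$$

\begin{definition}
A solid of revolution is a domain $\Omega=\{x\ |\ x_0\in I,\ |\ux|<r(x_0)\}$, where $I$ is an open interval and $r:I\to(0,\infty]$ is lower semicontinuous. Its profile is the simply connected domain $D=\{x_0+ip\ |\ x_0\in I,\ |p|<r(x_0)\}$, so that $\widehat\Omega=D\times S^{n-1}$.
\end{definition}

For any domain which is invariant under rotations about the $x_0$-axis, $\widehat\Omega$ has this form and all functions $S[f]$ extend to the corresponding solid. Hence solids of revolution cover the general axially symmetric case.

By a spheroid with semi-axes $\alpha,\beta>0$ we mean a translate of $\Omega=\{x_0^2/\alpha^2+|\ux|^2/\beta^2<1\}$. If $\Sigma=\{x_0=0,\ |\ux|\le\beta\}$ is its equatorial disc, we put
$$
\Omega^+=\{x\ |\ \dist(x,\Sigma)<\alpha\}.
$$

Let $\cP_k$ be the space of spherical monogenics of degree $k$ in $\mR^n$, with the norm of $L_2(S^{n-1})$. Let $F$ be monogenic on a solid of revolution. By the Fischer decomposition, its Taylor series in $\ux$ at $t\in I$ has the form
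\begin{equation}\label{e-axial}
F(t+\ux)=\sum_{j,k\ge0}\ux^j A_{k,j}(t)(\ux),\qquad A_{k,j}(t)\in\cP_k .
\end{equation}
We call $A_k=A_{k,0}:I\to\cP_k$ the axial coefficients of $F$. For a compact set $L\subset\mC$ and a scalar or vector valued function $\Phi$, let $d_k(\Phi,L)$ be the distance, in the supremum norm $\|\cdot\|_L$, from $\Phi$ to the polynomials of degree less than $k$. Finally, for a bounded profile $D$, let $\mu_D$ be the harmonic measure of $D$ at a point $c\in I$, and let $\mu_\infty$ be the harmonic measure of the complement of $\overline D$ at infinity.

\begin{thmA}
Let $\Omega\subset\mR^{n+1}$ be any domain.
\begin{itemize}
\item[(i)] The transform $S$ maps $\cS(\Omega)$ onto $\cM(\Omega)$ if and only if $\Omega=I\times\mR^n$ for an open interval $I$, bounded or not. It has a continuous linear right inverse on $\cM(\Omega)$ if and only if $\Omega=\mR^{n+1}$.
\end{itemize}
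Now let $\Omega$ be a solid of revolution with profile $D$.
\begin{itemize}
\item[(ii)] A function $F\in\cM(\Omega)$ lies in the range of $S$ if and only if its axial coefficients extend holomorphically to $D$ and the primitives $\Phi_k$, defined by $\Phi_k^{(k)}=2^kk!\,A_k$, satisfy
\begin{equation}\label{e-range}
\limsup_{k\to\infty}d_k(\Phi_k,L)^{1/k}\le1\quad\text{for every compact }L\subset D .
\end{equation}
\item[(iii)] Let $\Omega$ be bounded. The range of $S$ consists of all monogenic functions which extend holomorphically to $\Omega^\sharp$ if and only if $\Omega$ is a spheroid.
\item[(iv)] The kernel of $S$ is topologically complemented in $\cS(\Omega)$ if and only if either $D=\mC$, or $D$ is bounded and, for some constant $M$,
\begin{equation}\label{e-H}
M^{-1}\mu_D\le\mu_\infty\le M\mu_D .
\end{equation}
In that case the complement can be chosen to be a submodule.
\end{itemize}
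\end{thmA}

\begin{remark}{\rm
For $\Omega=\mR^{n+1}$ we recover Theorem A of \cite{clss}, and our proof produces the same complement. By Kellogg's theorem, \eqref{e-H} holds if $\partial D$ is a $C^2$ Jordan curve. It fails for a rectangle, since at a corner one density tends to zero and the other to infinity. So the kernel is complemented for a ball but not for a finite cylinder. The kernel is described in Proposition \ref{p-range}, and the case of balls and spheroids is summarized in Corollary \ref{c-ball}.}
\end{remark}

We turn to the Radon transform. For a nonempty compact set $K\subset\mR^{n+1}$, let $\cM_\infty(K)$ be the module of monogenic functions on $\mR^{n+1}\setminus K$ which tend to zero at infinity. They are $O(|x|^{-n})$, so the integral over an $(n-1)$-plane
$$
R[F](\zeta,\uo)=\int_{\pi_{\uo}(x)=\zeta}F(x)\,d\sigma(x)
$$
exists for $(\zeta,\uo)\notin\widehat K$.

\begin{definition}
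We denote by $\SM_\infty(K)$ the module of even slice monogenic functions on the complement of $\widehat K$ which, for large $|\zeta|$, have the form
\begin{equation}\label{e-mom}
f(\zeta,\uo)=\sum_{j\ge0}\zeta_{\uo}^{-j-1}\,\uo^j\,m_j(\uo),
\end{equation}
where $m_j:\mR^n\to\mR_n$ is a homogeneous polynomial of degree $j$.
\end{definition}

By the Fischer decomposition of $m_j$, the module $\SM_\infty(\{0\})$ is the module $\SM_\infty$ of \cite{clss}. A closed spheroid is a translate of $K=\{\alpha y_0+\beta\uy\ |\ |y|\le1\}$, where we now allow $\alpha,\beta\ge0$. We put $K^+=\{x\ |\ \dist(x,\Sigma)\le\alpha\}$.

\begin{thmB}
Let $K\subset\mR^{n+1}$ be any nonempty compact set.
\begin{itemize}
\item[(i)] The transform $R$ maps $\cM_\infty(K)$ into $\SM_\infty(K)$. It is onto if and only if $K$ is convex and lies in a hyperplane $x_0={\rm const}$. In that case it is an isomorphism.
\item[(ii)] If $K$ is a closed spheroid, then every $f\in\SM_\infty(K)$ coincides near infinity with $R[F]$ for a unique $F\in\cM_\infty(K^+)$. If $\alpha,\beta>0$, then $K^+$ is the smallest compact set with connected complement which has this property.
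\end{itemize}
\end{thmB}

\begin{remark}{\rm
The isomorphism in Theorem B of \cite{clss} is the case $K=\{0\}$. For a ball of radius $r$, part (ii) shows that $F$ is monogenic outside the concentric ball of radius $2r$, and that the factor $2$ is optimal.}
\end{remark}

\section{Function spaces}

In this section we collect the facts about monogenic, slice monogenic and holomorphic functions on which the proofs rest.

\subsection{Monogenic functions}

\begin{lemma}\label{l-unique}
A monogenic function on a solid of revolution is determined by its axial coefficients.
\end{lemma}

\begin{proof}
For $P\in\cP_k$ and $j\ge1$ we have $\cD(\ux^jP)=-c_{k,j}\ux^{j-1}P$, where $c_{k,j}=j$ for even $j$ and $c_{k,j}=j+2k+n-1$ for odd $j$. So $\cD F=0$ gives $A_{k,j}'=c_{k,j+1}A_{k,j+1}$, and the $A_k$ determine the whole series \eqref{e-axial}.
\end{proof}

Put $Q(z)=z_0^2+\dots+z_n^2$, and let $\sigma_n$ be the area of $S^n$. The Cauchy kernel
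$$
E(z)=\sigma_n^{-1}(z_0-\uz)\,Q(z)^{-(n+1)/2}
$$
is holomorphic where $\re Q(z)>0$, and $\cD E=\delta_0$ on $\mR^{n+1}$. Its components satisfy
\begin{equation}\label{e-cauchy}
Q(z)^n\,\big(E_0(z)^2+\dots+E_n(z)^2\big)=\sigma_n^{-2}.
\end{equation}
This identity persists under analytic continuation. Hence no continuation of $E$ can reach a zero of $Q$.

\begin{lemma}\label{l-geom}
Let $\Omega$ be a spheroid centred at $0$, and let $Z=\Omega^\sharp\cap\{z_0=0\}\subset\mC^n$.
\begin{itemize}
\item[(a)] If $\uz=\uu+i\uv\in Z$, then $|\uu|<\beta$ and $|\uv|<\alpha$. In particular, $\re Q(x-\uz)>0$ for real $x\notin\Omega^+$.
\item[(b)] For every $y\in\Omega^+$ there is $\uz\in Z$ with $Q(y-\uz)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The point $\uu+i\uv$ lies in $Z$ exactly when $(\uv,\uo)^2/\alpha^2+(\uu,\uo)^2/\beta^2<1$ for all $\uo$. Since $\re Q(x-\uz)=|x-\uu|^2-|\uv|^2$, this gives (a). For (b), write $\uy=|\uy|\ue$ with $\ue\in S^{n-1}$. Choose a multiple $\uu$ of $\ue$ with $|\uu|<\beta$ and $|y-\uu|<\alpha$, and then $\uv\perp\ue$ with $|\uv|=|y-\uu|$. Then $\uz=\uu+i\uv\in Z$ and $Q(y-\uz)=0$.
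\end{proof}

\subsection{Slice monogenic functions}

We shall often use the identity
\begin{equation}\label{e-idem}
\uo(1\mp i\uo)=\pm i(1\mp i\uo).
\end{equation}
It shows that, for a slice monogenic $f$, the function $(1-i\uo)f$ is holomorphic in $\zeta$ and $(1+i\uo)f$ is antiholomorphic.

\begin{lemma}\label{l-exp}
Let $\Omega$ be a solid of revolution with profile $D$. The formula
\begin{equation}\label{e-exp}
f(\zeta,\uo)=\sum_{k\ge0}\uo^k\big(\re\phi_k(\zeta)+\uo\im\phi_k(\zeta)\big)(\uo)
\end{equation}
identifies $\cS(\Omega)$, as a Fr\'echet space, with the space of sequences of holomorphic maps $\phi_k:D\to\cP_k\otimes\mC$ which are real on $I$ and for which all the seminorms
$$
\sup_k\,(1+k)^m\|\phi_k\|_L\qquad(m\ge0,\ L\subset D\text{ compact})
$$
are finite.
\end{lemma}

\begin{proof}
The space $L_2(S^{n-1},\mR_n)$ is the orthogonal sum of the spaces $\cP_k$ and $\uo\cP_k$, which consist of spherical harmonics of degrees $k$ and $k+1$, see \cite{dss}. So $f(\zeta,\cdot)=\sum_k\uo^k(a_k(\zeta)+\uo b_k(\zeta))$ with unique $a_k,b_k\in\cP_k$. The equation $(\partial_{x_0}+\uo\partial_p)f=0$ is the Cauchy--Riemann system for each $\phi_k=a_k+ib_k$. Since $\uo^kP(\uo)$ is even for $P\in\cP_k$, the function $f$ is even exactly when $\phi_k(\bar\zeta)=\overline{\phi_k(\zeta)}$. Finally, smoothness in $\uo$ corresponds to rapid decrease in $k$, and derivatives in $\zeta$ are controlled by Cauchy's estimates.
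\end{proof}

\subsection{Holomorphic functions}

For a continuum $L\subset\mC$ with connected complement, let $g_L$ be the Green function with pole at infinity, extended by zero to $L$, and let $\capa L$ be the logarithmic capacity. We recall the Bernstein--Walsh estimates (see \cite[Sections 5.5 and 6.3]{ran}):
\begin{equation}\label{e-BW}
|q|\le e^{kg_L}\|q\|_L,\qquad d_k(\Phi,L)\le Ce^{-ka}\|\Phi\|_{\{g_L\le b\}} .
\end{equation}
Here $q$ is a polynomial of degree at most $k$, $0<a<b$, and $\Phi$ is holomorphic near $\{g_L\le b\}$. The constant $C$ depends only on $L,a,b$. The second estimate comes from Hermite's remainder formula at Fekete points, so it holds equally for vector valued $\Phi$.

\begin{lemma}\label{l-ridge}
Let $W\subset\mC$ be the interior of a non-circular ellipse centred at $0$, and let $Z=\{\uz\in\mC^n\ |\ (\uz,\uo)\in W\text{ for all }\uo\}$. To each $h\in\cO(Z)$ one can assign linearly a smooth function $\psi_h$ on $W\times S^{n-1}$, holomorphic in the first variable, such that $\psi_h(-p,-\uo)=\psi_h(p,\uo)$ and
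$$
h(\uz)=\int_{S^{n-1}}\psi_h((\uz,\uo),\uo)\,d\uo,\qquad \uz\in Z.
$$
The map $h\mapsto\psi_h$ is continuous for locally uniform convergence, and it takes polynomials to polynomials in $p$.
\end{lemma}

\begin{proof}
After a complex dilation we may assume that $W=\{g_{[-1,1]}<\log\rho\}$ with $\rho>1$. Let $B$ be the closed unit ball of $\mR^n$, and let $C_j=C_j^{n/2}$ be the Gegenbauer polynomial. We use two known results.

First, $C_j((\cdot,\uo))$ is orthogonal in $L_2(B)$ to all polynomials of degree less than $j$, and the orthogonal polynomial expansion of $h$ on $B$ is
$$
h=\sum_{j\ge0}\int_{S^{n-1}}a_j(\uo)\,C_j((\cdot,\uo))\,d\uo,\qquad
a_j(\uo)=\frac{2j+n}{n\,|B|}\int_Bh(\uy)\,C_j((\uy,\uo))\,d\uy ,
$$
see \cite{pet} and \cite[Proposition 3.1]{xu}.

Second, by Lundin's formula \cite{lun}, the Siciak extremal function of $B$ is $V(\uz)=\max_{\uo}g_{[-1,1]}((\uz,\uo))$. Thus $Z=\{V<\log\rho\}$. By Siciak's theorem \cite{sic}, for every $s<\rho$ the distance on $B$ from $h$ to the polynomials of degree less than $j$ is $O(s^{-j})$.

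On $[-1,1]$ we have $|C_j|\le C_j(1)=O(j^{n-1})$. By orthogonality, $\sup|a_j|=O(s^{-j})$ for every $1<s<\rho$. The same holds for each derivative of $a_j$ on the sphere, because $a_j$ is a polynomial of degree at most $j$. By \eqref{e-BW}, the series
$$
\psi_h(p,\uo)=\sum_{j\ge0}a_j(\uo)C_j(p)
$$
converges with all derivatives on $W\times S^{n-1}$. It is even, since $a_j$ and $C_j$ have the same parity, and it is finite if $h$ is a polynomial. The integral representation holds on $B$, hence on the convex set $Z$. The functionals $h\mapsto s^ja_j(\uo)$ are pointwise bounded on $\cO(Z)$, so they are equicontinuous by the Banach--Steinhaus theorem. This gives the continuity of $h\mapsto\psi_h$.
\end{proof}

The next result is the core of Theorem A (iv). We write $\Pi_k$ for the complex polynomials of degree less than $k$.

\begin{proposition}\label{p-proj}
Let $D$ be a profile. The following statements are equivalent.
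\begin{itemize}
\item[(1)] Either $D=\mC$, or $D$ is bounded and satisfies \eqref{e-H}.
\item[(2)] There are linear operators $T_k$ on $\cO(D)$, $k\ge0$, with two properties:
\begin{itemize}
\item[(a)] $T_k$ vanishes on $\Pi_k$, and $\phi-T_k\phi\in\Pi_k$ for all $\phi$;
\item[(b)] for each compact $L\subset D$ there are a compact $L'\subset D$ and constants $C,m$ such that $\|T_k\phi\|_L\le C(1+k)^m\|\phi\|_{L'}$ for all $k$ and $\phi$.
\end{itemize}
\end{itemize}
\end{proposition}

\begin{proof}
For $D=\mC$, the remainders of the Taylor series at $0$ satisfy (2). So let $D\ne\mC$, and translate so that $c=0$. Let $G\le0$ be the Green function of $D$ with pole at $0$, extended by zero outside $D$. The closed Jordan domains $L_t=\{G\le-t\}$ exhaust $D$ as $t\downarrow0$. Put $g_t=g_{L_t}$, and put $g=g_{\overline D}$ if $D$ is bounded.

L\"owner's bound $|\Psi'(w)|\ge(1-|w|^{-2})\capa L$ for the exterior conformal map $\Psi$ of $L$ gives, upon integration, $g_L(z)^2\le\dist(z,L)/\capa L$. Hence $g_t\downarrow0$ if $D$ is unbounded, because then $\capa L_t\to\infty$. If $D$ is bounded, the limit of $g_t$ vanishes on $\overline D$, so $g_t\downarrow g$.

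For bounded $D$ we have $\Delta g=2\pi\mu_\infty$ and $\Delta G=2\pi(\delta_0-\mu_D)$. Thus \eqref{e-H} holds if and only if, for some $\varepsilon,M>0$, the functions
\begin{equation}\label{e-v}
v_1=g+\varepsilon G\quad\text{and}\quad v_2=-g-MG
\end{equation}
are subharmonic on $\mC\setminus\{0\}$.

\medskip\noindent
(2)$\Rightarrow$(1). For $0<t\le1$ choose $\tau(t)>0$ such that (b) holds with $L=L_t$ and $L'=L_{\tau(t)}$. We may take $\tau(t)\le\min(t,\tau(1))$. Put $N=L_{\tau(1)}$. The map ${\rm id}-T_k$ into $\Pi_k$ is continuous for the norm $\|\cdot\|_N$. By Runge's theorem it therefore extends to the functions $\phi_w(z)=1/(w-z)$, $w\notin N$. Let $q_{k,w}\in\Pi_k$ be the image of $\phi_w$, and put
$$
r_k(z,w)=1-(w-z)q_{k,w}(z).
$$
This is a polynomial of degree at most $k$ in $z$. It is holomorphic in $w\notin N$, and $r_k(w,w)=1$. For $w\notin L_{\tau(t)}$, properties (a), (b) and Runge's theorem give
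$$
\|\phi_w-q_{k,w}\|_{L_t}\le C(1+k)^m\,d_k(\phi_w,L_{\tau(t)}).
$$
Applying both estimates in \eqref{e-BW}, we obtain
\begin{equation}\label{e-rk}
\tfrac1k\log|r_k(z,w)|\le g_t(z)-g_{\tau(t)}(w)+o(1)\qquad(k\to\infty),
\end{equation}
locally uniformly for $z\in\mC$ and $w\notin L_{\tau(t)}$.

Fix $b\in\partial D$. The subharmonic functions $\frac1k\log|r_k(\cdot,b)|$ are locally uniformly bounded above and vanish at $b$. By \cite[Theorem 4.1.9]{hor}, a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $u$ with $u(b)\ge0$. By \eqref{e-rk}, we have $u\le g_t$ for all $t$, and $u\le-g_N(b)<0$ on $L_1$. If $D$ were unbounded, we would get $u\le0=u(b)$ on $\mC$, so $u\equiv0$, a contradiction. Hence $D$ is bounded and $u\le g$.

Put $\varepsilon=\min_{\partial D}g_N>0$. Then $u\le\varepsilon G$ on $\partial L_1\cup\partial D$, and so on $D\setminus L_1$ by the maximum principle. Thus $u\le v_1$ near $b$, while $u(b)\ge0=v_1(b)$. So $v_1$ satisfies the local submean inequality at $b$. The number $\varepsilon$ does not depend on $b$, and $v_1$ is continuous on $\mC\setminus\{0\}$ and harmonic there off $\partial D$. Therefore $v_1$ is subharmonic.

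In the same way, a subsequence of $\frac1k\log|r_k(b,\cdot)|$ converges on $\mC\setminus N$ to a subharmonic function $v$ with $v(b)\ge0$. In \eqref{e-rk} we use $g_{\tau(t)}\ge g$ and $g_t(b)\to0$ to get $v\le-g$ on $\mC\setminus D$. Taking $t=1$ gives $v\le C_1=\max_{\partial D}g_1$ on $\mC\setminus N$. Fix $0<s<\tau(1)$ and put $M=C_1/s$. The maximum principle gives $v\le-MG$ on $D\setminus L_s$. So $v\le v_2$ near $b$ and $v(b)\ge v_2(b)$. As before, $v_2$ is subharmonic. This proves \eqref{e-H}.

\medskip\noindent
(1)$\Rightarrow$(2). Choose $0<\varepsilon<1<M$ such that the functions \eqref{e-v} are subharmonic on $\mC\setminus\{0\}$. Then
$$
V_1(\xi)=v_1(1/\xi)+\log|\xi|,\qquad V_2(\eta)=v_2(1/\eta)-\log|\eta|
$$
extend harmonically to the origin, so they are continuous and subharmonic on $\mC$. Moreover, $V_1(\xi)=(1-\varepsilon)\log|\xi|+O(1)$ at infinity, and $V_1(\eta)+V_2(\eta)=(\varepsilon-M)G(1/\eta)\ge0$. Choose $\rho>0$ with $\{|z|\le\rho\}\subset D$, and let $X=\mC\times\{|\eta|<1/\rho\}$.

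We use the Ohsawa--Takegoshi theorem \cite{ot} in the following form. If $\Theta$ is plurisubharmonic on a pseudoconvex domain $X\subset\mC^2$, then every holomorphic function $h$ on $Y=X\cap\{\xi=\eta\}$ has a holomorphic extension $H$ to $X$ with
$$
\int_X\frac{|H|^2e^{-\Theta}}{(1+|\xi-\eta|^2)^2}\le C\int_Y|h|^2e^{-\Theta},
$$
where $C$ is an absolute constant.

Take $h=1$ and $\Theta=2k(V_1(\xi)+V_2(\eta))$. The right-hand side is bounded independently of $k$. For the resulting extensions $H_k$, the mean value inequality has two consequences. For fixed $k$ and $\eta$, we have $H_k(\xi,\eta)=O(|\xi|^{(1-\varepsilon)k+2})$, so $H_k$ is a polynomial in $\xi$ of degree at most $k$ when $k\ge2/\varepsilon$. Also, $\frac1k\log|H_k|\le V_1(\xi)+V_2(\eta)+o(1)$ locally uniformly on $X$. For $k\ge2/\varepsilon$ and $|w|>\rho$, put
$$
r_k(z,w)=(z/w)^kH_k(1/z,1/w).
$$
This is a polynomial of degree at most $k$ in $z$, it is $O(w^{-k})$ as $w\to\infty$, and $r_k(w,w)=1$. Locally uniformly for $z\ne0$ and $|w|>\rho$,
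\begin{equation}\label{e-rk2}
\tfrac1k\log|r_k(z,w)|\le v_1(z)+v_2(w)+o(1).
\end{equation}
Define
$$
T_k\phi(z)=\frac1{2\pi i}\int_{\partial L_s}\frac{r_k(z,w)}{w-z}\,\phi(w)\,dw,
$$
where $s$ is so small that $\partial L_s$ surrounds $z$ and the disc $|w|\le\rho$. The integral does not depend on $s$. If $\phi\in\Pi_k$, the integrand is $O(w^{-2})$ at infinity, so $T_k\phi=0$. Since $(r_k(z,w)-1)/(w-z)$ is a polynomial of degree less than $k$ in $z$, Cauchy's formula gives $T_k\phi-\phi\in\Pi_k$.

For $z\in\partial L_t$ and $w\in\partial L_s$ we have $v_1(z)+v_2(w)=-\varepsilon t+Ms$, which is negative for small $s$. So (b) follows, with $m=0$, from \eqref{e-rk2} and the maximum principle. For the finitely many $k<2/\varepsilon$ we use Taylor remainders.
\end{proof}

\section{The dual Radon transform}

The transform $S$ commutes with translations, where $a\in\mR^{n+1}$ acts on $f$ by the substitution $\zeta\mapsto\zeta+\pi_{\uo}(a)$. We may therefore centre spheroids at the origin.

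\begin{lemma}\label{l-ext}
For $f\in\cS(\Omega)$, the formula
\begin{equation}\label{e-Sz}
S[f](z)=\int_{S^{n-1}}(1-i\uo)f(\pi_{\uo}(z),\uo)\,d\uo
\end{equation}
extends $S[f]$ holomorphically to $\Omega^\sharp$.
\end{lemma}

\begin{proof}
The integrand is holomorphic in $z$ by \eqref{e-idem}. For real $z$, the term $\uo f(\pi_{\uo}(z),\uo)$ is odd in $\uo$, so its integral vanishes.
\end{proof}

\begin{proposition}\label{p-range}
Let $\Omega$ be a solid of revolution, and let $f\in\cS(\Omega)$ be given by \eqref{e-exp}. Then the axial coefficients of $S[f]$ are
\begin{equation}\label{e-Ak}
A_k=\frac{(-1)^k}{2^k\,(n/2)_k}\,\phi_k^{(k)},
\end{equation}
where $(a)_k=a(a+1)\cdots(a+k-1)$. Consequently, $S[f]=0$ if and only if each $\phi_k$ is a polynomial of degree less than $k$. Moreover, the range of $S$ is as stated in Theorem A (ii).
\end{proposition}

\begin{proof}
By \eqref{e-idem}, we have $(1-i\uo)f=\sum_l i^l(1-i\uo)\phi_l(\zeta)(\uo)$. Hence, by \eqref{e-Sz}, the term of degree $k$ in the Taylor series of $\ux\mapsto S[f](t+\ux)$ is
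$$
\frac{i^k}{k!}\sum_l i^l\int_{S^{n-1}}(\ux,\uo)^k(1-i\uo)\,\phi_l^{(k)}(t)(\uo)\,d\uo .
$$
Let $Y$ be a harmonic polynomial, homogeneous of degree $m$. By the Funk--Hecke theorem, $\int(\ux,\uo)^kY(\uo)\,d\uo$ vanishes unless $k-m$ is even and nonnegative. In that case it is a multiple of $|\ux|^{k-m}Y(\ux)$, and for $m=k$ the factor is $k!/(2^k(n/2)_k)$. So the $l$-th summand vanishes for $l>k$ and lies in $\ux^{k-l}\cP_l\otimes\mC$ for $l\le k$. The summand $l=k$ gives \eqref{e-Ak}. The description of the kernel follows from Lemma \ref{l-unique}.

Since $((n/2)_k/k!)^{1/k}\to1$, condition \eqref{e-range} is unchanged if we normalize the primitives by $\Phi_k^{(k)}=(-2)^k(n/2)_kA_k$. We do so, and we take them real on $I$. If $F=S[f]$, we may take $\Phi_k=\phi_k$, and \eqref{e-range} follows from Lemma \ref{l-exp}.

Conversely, assume \eqref{e-range}. Exhaust $D$ by closed Jordan domains $L_m\subset{\rm int}\,L_{m+1}$ which are symmetric about the real axis. Apply \eqref{e-BW} to $\Phi_k$ minus a polynomial of degree less than $k$. This gives $a_m>0$ and $C_m$ such that
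$$
d_k(\Phi_k,L_m)\le C_me^{-ka_m}d_k(\Phi_k,L_{m+1}).
$$
So $d_k(\Phi_k,L_m)$ decreases exponentially in $k$ for each $m$. We can therefore choose $m(k)\to\infty$ and polynomials $q_k$ of degree less than $k$ such that
$$
\|\Phi_k-q_k\|_{L_{m(k)}}\le(1+k)^{-m(k)}\quad\text{for all large }k.
$$
By symmetry, we may take $q_k$ real on $I$. By Lemma \ref{l-exp}, the sequence $\phi_k=\Phi_k-q_k$ defines a function $f\in\cS(\Omega)$. Finally, $S[f]=F$ by \eqref{e-Ak} and Lemma \ref{l-unique}.
\end{proof}

The criterion \eqref{e-range} involves one compact set at a time. This has the following consequence.

\begin{corollary}\label{c-union}
Let $\Omega$ be the union of an increasing sequence of solids of revolution $\Omega_m$. If $F\in\cM(\Omega)$ and $F|_{\Omega_m}\in S(\cS(\Omega_m))$ for all $m$, then $F\in S(\cS(\Omega))$.
\end{corollary}

\begin{proposition}\label{p-sph}
Let $\Omega$ be a spheroid centred at $0$, and let $Z=\Omega^\sharp\cap\{z_0=0\}$.
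\begin{itemize}
\item[(a)] A function $F\in\cM(\Omega)$ lies in $S(\cS(\Omega))$ if and only if $F|_{x_0=0}$ extends holomorphically to $Z$. This is also equivalent to $F$ extending holomorphically to $\Omega^\sharp$.
\item[(b)] Let $U\supset\Omega$ be open. The restrictions to $\Omega$ of all functions of $\cM(U)$ lie in $S(\cS(\Omega))$ if and only if $U\supset\Omega^+$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) In view of Lemma \ref{l-ext}, it suffices to show that $F$ lies in the range when $h=F|_{x_0=0}$ extends to $Z$. A ball is an increasing union of concentric spheroids with $\alpha\ne\beta$, so by Corollary \ref{c-union} we may assume $\alpha\ne\beta$. Apply Lemma \ref{l-ridge}, with $W=\{p\ |\ ip\in D\}$, to the components of $h$. Put
$$
f_1(\zeta,\uo)=(1-i\uo)\psi_h(-i\zeta,\uo),\qquad
f(\zeta,\uo)=\tfrac12\re\big(f_1(\zeta,\uo)+f_1(\bar\zeta,-\uo)\big).
$$
By \eqref{e-idem}, $f\in\cS(\Omega)$. For real $p$ we have $f(ip,\uo)=\re\psi_h(p,\uo)$. Thus the monogenic functions $S[f]$ and $F$ agree for $x_0=0$, and hence on $\Omega$.

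(b) Let $U\supset\Omega^+$, $F\in\cM(U)$ and $0<\alpha'<\alpha$. Write $F$ as a Cauchy integral over the $C^1$ hypersurface $\dist(y,\Sigma)=\alpha'$. On this hypersurface, $\re Q(y-\uu-i\uv)>0$ whenever $|\uu|<\beta$ and $|\uv|<\alpha'$. So $F|_{x_0=0}$ extends holomorphically to these points $\uu+i\uv$. Letting $\alpha'\to\alpha$, we see from Lemma \ref{l-geom} (a) that it extends to $Z$.

If instead there is a point $y\in\Omega^+\setminus U$, then $E(\cdot-y)\in\cM(U)$. By Lemma \ref{l-geom} (b) and \eqref{e-cauchy}, this function does not extend to the convex set $\Omega^\sharp$. So it is not in the range.
\end{proof}

Now we can prove the first main theorem. We begin with parts (ii)--(iv).

\begin{proof}[Proof of Theorem A]
(ii) This is contained in Proposition \ref{p-range}.

\medskip\noindent
(iii) For spheroids, see Proposition \ref{p-sph} (a). Conversely, let $\Omega$ be bounded, and assume that every monogenic function which extends to $\Omega^\sharp$ lies in the range. Let $\kappa$ be the supremum of the capacities of the closed filled ellipses in $D$, degenerate ones included. Each such ellipse can be enlarged inside $D$, so its capacity is less than $\kappa$.

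For $z\in\Omega^\sharp$ and $\uo=e_1\cos\theta+e_2\sin\theta$, the point
$$
\pi_{\uo}(z)=z_0+\tfrac i2(z_1-iz_2)e^{i\theta}+\tfrac i2(z_1+iz_2)e^{-i\theta}
$$
describes an ellipse in $D$ of capacity $\frac12\max|z_1\pm iz_2|$. As $D$ is simply connected, it contains the filled ellipse. Hence $|z_1\pm iz_2|<2\kappa$ on $\Omega^\sharp$.

The polynomial $P_k(\ux)=(x_1-e_1e_2x_2)^k$ belongs to $\cP_k$, and $\|P_k\|^{1/k}\to1$. Since $(e_1e_2)^2=-1$, the series $F=\sum_k(2\kappa)^{-k}P_k$ converges locally uniformly where $|z_1\pm iz_2|<2\kappa$. So $F$ is monogenic on $\Omega$, extends to $\Omega^\sharp$, and by assumption lies in the range. Its primitives are $\Phi_k=(\zeta/\kappa)^kP_k$, and $d_k(\zeta^k,L)\ge(\capa L)^k$. Thus \eqref{e-range} gives
\begin{equation}\label{e-cap}
\capa L\le\kappa\quad\text{for all compact }L\subset D .
\end{equation}

Choose closed ellipses $L_m\subset D$ with $\capa L_m\to\kappa$ which converge to a closed, possibly degenerate, ellipse $L_*$. The interior of $L_*$ lies in $D$. Suppose that $D\not\subset L_*$, and take a closed disc $B\subset D\setminus L_*$. There is $\delta>0$ such that $g_{L_m}\ge\delta$ on $B$ for large $m$. Let $\nu_m$ and $\nu$ be the equilibrium measures of $L_m$ and $B$. For $0<t<1$, the energy $\iint\log|z-w|$ of the measure $(1-t)\nu_m+t\nu$ shows that
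$$
\log\capa(L_m\cup B)\ge(1-t^2)\log\capa L_m+2t(1-t)\delta+t^2\log\capa B .
$$
For small $t$ and large $m$, this contradicts \eqref{e-cap}. So $D$ is the interior of $L_*$. Since $D$ is symmetric about the real axis, $\Omega$ is a spheroid.

\medskip\noindent
(iv) We show that $\ker S$ is complemented if and only if statement (2) of Proposition \ref{p-proj} holds. We use Lemma \ref{l-exp} and the description of the kernel in Proposition \ref{p-range}.

Let $T$ be a continuous projection in $\cS(\Omega)$ with kernel $\ker S$, and fix unit vectors $P_k\in\cP_k$. For $\phi\in\cO(D)$ real on $I$, let $f$ have the single nonzero coefficient $\phi_k=\phi P_k$. Define $T_k\phi$ as the component along $P_k$ of the $k$-th coefficient of $Tf$, and extend $T_k$ complex linearly. Property (a) holds because $T$ vanishes on $\ker S$ and $f-Tf\in\ker S$. Property (b) follows from the continuity of $T$.

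Conversely, let $T_k$ be given, and put $\phi^*(\zeta)=\overline{\phi(\bar\zeta)}$. Replacing $T_k\phi$ by $\frac12(T_k\phi+(T_k\phi^*)^*)$, we may assume that $T_k$ preserves the functions which are real on $I$. Let $T$ act on the $k$-th coefficient by $T_k\otimes{\rm id}_{\cP_k}$. Since $\dim\cP_k$ grows polynomially, $T$ is continuous. It is a right $\mR_n$-linear projection with kernel $\ker S$.

\medskip\noindent
(i) The slab $I\times\mR^n$ is an increasing union of spheroids $\Omega_m$ centred on the axis, and $\Omega_m^+\subset I\times\mR^n$. By Proposition \ref{p-sph} (b) and Corollary \ref{c-union}, $S$ is onto.

Conversely, let $S$ be onto for a domain $\Omega$, and let $B\subset\Omega$ be an open ball of radius $r$. Every $F\in\cM(\Omega)$ restricts to an element of $S(\cS(B))$, so $B^+\subset\Omega$ by Proposition \ref{p-sph} (b). But $B^+$ contains all horizontal translates of $B$ by vectors of length at most $r$. Iterating, we see that $\Omega$ contains all horizontal translates of $B$. Since $B$ is arbitrary and $\Omega$ is connected, $\Omega=I\times\mR^n$.

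By the open mapping theorem, $S$ has a continuous linear right inverse exactly when it is onto and its kernel is complemented. The profile of a slab is unbounded, so by (iv) this happens exactly when $I=\mR$.
\end{proof}

Combining parts (iii) and (iv) with Proposition \ref{p-sph}, we get the exact form which Theorem A of \cite{clss} takes on balls and spheroids.

\begin{corollary}\label{c-ball}
Let $\Omega$ be a spheroid. There is a closed submodule $\SM(\Omega)$ such that
$$
\cS(\Omega)=\ker S\oplus\SM(\Omega),
$$
and $S$ is an isomorphism of $\SM(\Omega)$ onto the module of monogenic functions which extend holomorphically to $\Omega^\sharp$. If $\Omega$ is a ball of radius $r$, then the range contains all functions monogenic on the concentric ball of radius $\rho\ge r$ if and only if $\rho\ge2r$.
\end{corollary}

\section{The Radon transform}

For $y\in\mR^{n+1}$ we write $y_{\uo}=y_0+\uo(\uy,\uo)$. Since $\int_{\mR^{n-1}}(1+|w|^2)^{-(n+1)/2}dw=\sigma_n/(2\pi)$, and the part of $E$ which is odd on the plane of integration contributes nothing, we have
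\begin{equation}\label{e-RE}
R[E(\cdot-y)](\zeta,\uo)=\frac1{2\pi}\,(\zeta_{\uo}-y_{\uo})^{-1}.
\end{equation}
For large $|\zeta|$ this formula extends to complex $y$ by analytic continuation.

Note that $y_{\uo}=\uo\,((\uy,\uo)-y_0\uo)$, and that the second factor is linear in $\uo$. Expanding $(\zeta_{\uo}+y_{\uo})^{-j-1}$ in powers of $\zeta_{\uo}^{-1}$, we see that condition \eqref{e-mom} is invariant under translations.

\begin{lemma}\label{l-R}
If $F\in\cM_\infty(K)$, then $R[F]\in\SM_\infty(K)$. If $R[F]=0$ for large $|\zeta|$, then $F=0$ on the unbounded component of $\mR^{n+1}\setminus K$.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, equal to $0$ near $K$ and to $1$ outside a small neighbourhood of $K$. Put $\nu=\cD(\chi F)$. Then $\chi F=E*\nu$ by Liouville's theorem. So, away from $\widehat K$,
$$
R[F]=\frac1{2\pi}\int(\zeta_{\uo}-y_{\uo})^{-1}\nu(y)\,dy .
$$
This function is even and slice monogenic. It satisfies \eqref{e-mom} with $2\pi\,m_j(\uo)=\int((\uy,\uo)-y_0\uo)^j\nu(y)\,dy$.

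If $R[F]=0$ for large $|\zeta|$, then for large $x_0$ the function $F(x_0+\cdot)$ has zero Radon transform in $\mR^n$. It belongs to $L_q(\mR^n)$ for all $q>1$. The composition of the Radon transform with its dual is a multiple of the Riesz potential of order $n-1$ (see \cite{hel}), which is injective on $L_q$ for $1<q<n/(n-1)$. Hence $F$ vanishes on a half-space.
\end{proof}

The next lemma provides functions whose singularities are partly invisible to the Radon transform. For an embedded smooth arc $\gamma$ with image $\Gamma$, put
$$
U_\gamma(x)=\int E(x-\gamma(t))\,dt\in\cM_\infty(\Gamma).
$$
This function is locally integrable, and $\cD U_\gamma$ is a positive measure with support $\Gamma$. So $U_\gamma$ does not extend smoothly across any point of $\Gamma$. Neither does its gradient, because an arc does not disconnect a ball of $\mR^{n+1}$.

\begin{lemma}\label{l-arcs}
\begin{itemize}
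\item[(a)] Let $a\ne b$ and $\gamma(t)=a+t(b-a)$, $0\le t\le1$. Then, for $j=0,\dots,n$, the function $R[\partial_{x_j}U_\gamma]$ coincides near infinity with an element of $\SM_\infty(\{a,b\})$.
\item[(b)] Let $\gamma(t)=a+td+(1-t^2)\uv$, $-1\le t\le1$, where $d_0\ne0$, $\uv\in\mR^n$ and $|\uv|\le|d_0|/4$. Then $R[U_\gamma]$ coincides near infinity with an element of $\SM_\infty([a-d,a+d])$.
\end{itemize}
\end{lemma}

\begin{proof}
Condition \eqref{e-mom} holds by Lemma \ref{l-R}, so we only have to continue the functions.

(a) By \eqref{e-RE} and the Hermite--Genocchi formula for a divided difference,
$$
2\pi R[\partial_{x_0}U_\gamma]=-\int_0^1\big(\zeta_{\uo}-a_{\uo}-t(b_{\uo}-a_{\uo})\big)^{-2}dt
=-(\zeta_{\uo}-a_{\uo})^{-1}(\zeta_{\uo}-b_{\uo})^{-1}.
$$
For $j\ge1$ we have $R[\partial_{x_j}U_\gamma]=\omega_j\,\uo\,R[\partial_{x_0}U_\gamma]$.

(b) Identify $\mR+\uo\mR$ with $\mC$, and put $\xi=(\zeta-\pi_{\uo}(a))/\pi_{\uo}(d)$ and $\lambda=\pi_{\uo}(\uv)/\pi_{\uo}(d)$. Since $|\pi_{\uo}(d)|\ge|d_0|$, we have $|\lambda|\le1/4$. By \eqref{e-RE}, for large $|\xi|$,
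$$
2\pi\,\pi_{\uo}(d)\,R[U_\gamma]=\int_{-1}^1\frac{dt}{\xi-t-\lambda(1-t^2)}
=\int_{-1}^1\frac{ds}{(\xi-s)\sqrt{1-4\lambda s+4\lambda^2}} .
$$
For real $\lambda$, the second equality is the substitution $s=t+\lambda(1-t^2)$. It extends to $|\lambda|<1/2$ by analyticity, since for $s=\cos\theta$ the radicand equals $(1-2\lambda e^{i\theta})(1-2\lambda e^{-i\theta})$. The last integral is holomorphic in $(\xi,\lambda)$ for $\xi\notin[-1,1]$, that is, for $\zeta\notin\pi_{\uo}([a-d,a+d])$. The continuation is smooth in $\uo$ and remains even.
\end{proof}

We are now in a position to prove the second main theorem.

\begin{proof}[Proof of Theorem B]
(ii) Let $K$ be centred at $0$, and let $f\in\SM_\infty(K)$ have the expansion \eqref{e-mom}. Put $W_0=\{p\in\mC\ |\ ip\in\pi_{\uo}(K)\}$. This is a closed, possibly degenerate, ellipse which does not depend on $\uo$. By \eqref{e-idem}, for large complex $p$,
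$$
m(p,\uo):=\sum_{j\ge0}p^{-j-1}m_j(\uo)=\frac i2\Big((1-i\uo)f(ip,\uo)-(1+i\uo)f(i\bar p,\uo)\Big).
$$
The right-hand side continues $m$ holomorphically to $p\notin W_0$, smoothly in $\uo$.

Let $\Omega$ be a spheroid centred at $0$ with semi-axes $\alpha'>\alpha$ and $\beta'>\beta$, where $\alpha'\ne\beta'$. Let $W$ and $Z$ be associated with $\Omega$ as in Proposition \ref{p-sph}. Take a contour in $W$ around $W_0$, and define a continuous $\mC_n$-valued functional on $\cO(Z)$ by
$$
\mu(h)=\int_{S^{n-1}}\frac1{2\pi i}\oint\psi_h(p,\uo)\,m(p,\uo)\,dp\,d\uo .
$$
Since $m_j$ is a homogeneous polynomial of degree $j$, there is a linear functional $\Lambda$ on polynomials such that $\Lambda((\cdot,\uo)^j)=m_j(\uo)$ for all $j$ and $\uo$. If $h$ is a polynomial, then $\psi_h$ is a polynomial in $p$. So the inner integral, with its factor $1/(2\pi i)$, equals $\Lambda$ applied to $\psi_h((\cdot,\uo),\uo)$. Integrating over $\uo$ gives $\mu(h)=\Lambda(h)$ by Lemma \ref{l-ridge}.

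By the Hahn--Banach theorem, $\mu$ is given by a measure with compact support in $Z$. By Lemma \ref{l-geom} (a), the function
$$
F(x)=2\pi\re\int E(x-\uz)\,d\mu(\uz)
$$
belongs to $\cM_\infty(\overline{\Omega^+})$. By \eqref{e-RE}, for large $|\zeta|$,
$$
R[F]=\re\sum_{j\ge0}\zeta_{\uo}^{-j-1}\uo^j\,\mu\big((\cdot,\uo)^j\big)=f .
$$
By Lemma \ref{l-R}, $F$ is unique. Letting $\alpha'\downarrow\alpha$ and $\beta'\downarrow\beta$, we obtain $F\in\cM_\infty(K^+)$.

Now let $\alpha,\beta>0$, and let $K'$ be a compact set with connected complement which has the same property as $K^+$. Let $y$ be an interior point of $K^+$. Apply Lemma \ref{l-geom} (b) to the interior of $K$. We get $\uz$ with $Q(y-\uz)=0$ and $i(\uz,\uo)\in\pi_{\uo}(K)$ for all $\uo$. By \eqref{e-idem}, the real and imaginary parts of $(\zeta_{\uo}-\uo(\uz,\uo))^{-1}$ then belong to $\SM_\infty(K)$. By \eqref{e-RE} and Lemma \ref{l-R}, the function $E(\cdot-\uz)$ continues analytically from infinity to the complement of $K'$. Now \eqref{e-cauchy} forces $y\in K'$. Hence $K^+\subset K'$.

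\medskip\noindent
(i) The first assertion is Lemma \ref{l-R}. Let $K$ be a convex subset of a hyperplane $x_0=c$, and let $f\in\SM_\infty(K)$. The set $K$ is the intersection of the closed balls $B$ of this hyperplane which contain it. Each $B$ is a closed spheroid with $\alpha=0$, so $B^+=B$. Thus (ii) gives $F_B\in\cM_\infty(B)$ with $R[F_B]=f$ near infinity. By Lemma \ref{l-R}, these functions agree for $x_0\ne c$, so together they define $F\in\cM_\infty(K)$. Since each set $\mC\setminus\pi_{\uo}(K)$ is connected, $R[F]=f$. Injectivity follows from Lemma \ref{l-R}.

Conversely, assume that $R$ is onto. The fibres of $\pi_{\uo}$ are connected and unbounded. So adding to $K$ the bounded components of its complement changes neither $\widehat K$ nor the surjectivity of $R$. If the enlarged set lies in a hyperplane, nothing was added. Hence we may assume that $\mR^{n+1}\setminus K$ is connected.

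Let $\Gamma$ be a smooth arc and $F\in\cM_\infty(\Gamma)$. Suppose that $R[F]$ coincides near infinity with an element of $\SM_\infty(K)$. By surjectivity and Lemma \ref{l-R}, $F$ agrees with a function of $\cM_\infty(K)$ on the connected set $\mR^{n+1}\setminus(K\cup\Gamma)$. So $F$ extends smoothly across $\Gamma\setminus K$.

We apply this to Lemma \ref{l-arcs}. Part (a) shows that $[a,b]\subset K$ whenever $a,b\in K$, so $K$ is convex. Part (b) then shows that
\begin{equation}\label{e-bend}
a\pm d\in K\ \text{ and }\ |\uv|\le|d_0|/4\quad\Longrightarrow\quad a+\uv\in K .
\end{equation}
Suppose that $K$ does not lie in a horizontal hyperplane. Then $\ell(s)=\max\{x_1\ |\ x\in K,\ x_0=s\}$ is a concave function on a nondegenerate interval. At every interior point $s$, and for all small $t>0$, \eqref{e-bend} gives
$$
\ell(s)\ge\tfrac12\big(\ell(s-t)+\ell(s+t)\big)+\tfrac t4 .
$$
This is impossible at a point where $\ell$ is differentiable. The proof is complete.
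\end{proof}

\end{document}
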